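\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}
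\DeclareMathOperator{\id}{Id}

\title{Sharp and simultaneous flexibility of Laplace--Beltrami eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which Laplace--Beltrami eigenfunctions on a closed manifold of dimension $n\ge2$ can be deformed arbitrarily by perturbing the metric: they are exactly those with no zero of order three or more. We then prove that, generically, any $k<n(n+1)/2$ eigenfunctions and their eigenvalues can be deformed simultaneously and independently. Hence generic properties of $k$-tuples of functions pass to $k$-tuples of eigenfunctions. This is false for $k>n(n+1)/2$, and we leave the case of equality open. These results extend theorems of Agrachev, Da Ponte, Lerario and Testa.
\end{abstract}
\maketitle

An eigenfunction of the Laplace--Beltrami operator is a very special function for a fixed metric, but much less so once the metric may move. Uhlenbeck \cite{Uhlenbeck} showed that the nonconstant eigenfunctions of a generic\footnote{A property is generic if it holds on a residual set, that is, on a set containing a countable intersection of open dense sets. All function spaces carry the $C^\infty$ topology.} metric are Morse and have zero as a regular value. Recently Agrachev, Da Ponte, Lerario and Testa \cite{ADLT} proved that such eigenfunctions are \emph{flexible}: all their small deformations are eigenfunctions of nearby metrics. Their theorem assumes that the eigenvalue is simple, that the eigenfunction is Morse and, on surfaces, that zero is a regular value. They deduced that a single eigenfunction inherits every generic scale-invariant property of smooth functions. In this paper we ask exactly which eigenfunctions are flexible, and how many can be deformed at once.

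Let $M$ be a closed connected manifold of dimension $n\ge2$, and let $\cG_+$ be its space of smooth Riemannian metrics. For $k\ge1$ we write $\lambda=(\lambda_1,\dots,\lambda_k)$ and $U=(u_1,\dots,u_k)$, and set
\[
\cE_k=\{(g,\lambda,U)\in\cG_+\times\R_{>0}^k\times C^\infty(M)^k:\ (\Delta_g+\lambda_a)u_a=0,\ u_a\neq0\ \text{ for all }a\}.
\]
Consider the projection
\[
\pi:\cE_k\longrightarrow\R_{>0}^k\times C^\infty(M)^k,\qquad(g,\lambda,U)\longmapsto(\lambda,U).
\]
It is \emph{open at} $q\in\cE_k$ if it sends neighborhoods of $q$ to neighborhoods of $\pi(q)$. For one eigenfunction we obtain a complete answer.

\begin{maintheorem}\label{A}
For every $(g,\lambda,u)\in\cE_1$ the following are equivalent.
\begin{enumerate}
\item There is no point at which $u$, $du$ and $\nabla^2u$ all vanish.
\item The map $\pi$ is open at $(g,\lambda,u)$.
\item Every function sufficiently close to $u$ is an eigenfunction of some metric.
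\end{enumerate}
\end{maintheorem}

The eigenvalue may be multiple, the critical set may contain hypersurfaces, and the nodal set may be singular. For instance, $\cos x_1$ and $\cos x_1\cos x_2$ are flexible on the standard flat torus, while $\cos x_1\cos x_2\cos x_3$ is not.

For several eigenfunctions the threshold is the number of components of a metric,
\[
s_n=\frac{n(n+1)}2 .
\]
Let $\cQ_k\subset\cE_k$ be the open subset where the $\lambda_a$ are simple and pairwise distinct.

\begin{maintheorem}\label{B}
If $k<s_n$, then $\pi$ is open at every point of an open dense subset of $\cQ_k$. If $k>s_n$, then the set of all $U$ that occur in $\cE_k$ is nowhere dense in $C^\infty(M)^k$.
\end{maintheorem}

Denote by $\lambda_i(g)$ the $i$-th positive eigenvalue of $-\Delta_g$. When it is simple, let $[u_i(g)]\in\mathbb PC^\infty(M)$ be its eigenspace.

\begin{maintheorem}\label{C}
Let $k<s_n$, let $1\le i_1<\dots<i_k$, and let $D\subset\R_{>0}^k\times(\mathbb PC^\infty(M))^k$ be open, dense, or residual. Then the set of metrics $g$ for which the $\lambda_{i_a}(g)$ are simple and
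\[
\bigl(\lambda_{i_1}(g),\dots,\lambda_{i_k}(g),[u_{i_1}(g)],\dots,[u_{i_k}(g)]\bigr)\in D
\]
is respectively open, dense, or residual. For $k>s_n$ there is an open dense $D$ for which this set is empty.
\end{maintheorem}

Theorem B of \cite{ADLT} corresponds to $k=1$. The only value of $k$ that we do not decide is $k=s_n$, where the equations for the metric form a determined system. For arbitrarily many eigenfunctions we prove a weaker statement, a jet transversality theorem (Theorem \ref{transversality}). The closest earlier result on joint generic properties that we know of is due to F\"urst, Hekkelman and Leimbach \cite{FHL}. They show that the positive eigenvalues are generically independent over $\mathbb Q$ and that the products of eigenfunctions are generically linearly independent.

As in \cite{ADLT}, we invert the linearized equation and apply the Nash--Moser theorem. Our right inverses are of a different kind: apart from one step on surfaces, they are differential operators. The idea of inverting an underdetermined operator in this way, first at a generic jet and then across noncharacteristic submanifolds, is Gromov's \cite[\S2.3.8]{Gromov}; see \cite{DeLeo} for an application to isometric immersions. His theorem concerns generic operators and does not apply here, because our coefficients have a special form and themselves solve a differential equation. The main work is to prove that they are nevertheless generic enough. The key step is a local statement about bilinear relations among eigenfunctions, analogous to Wendl's generic Petri condition \cite{Wendl}. Like the main theorem of \cite{FHL}, it is proved by a symbol computation for conformal variations. Our use of ideals of multipliers is reminiscent of Kohn's algorithm \cite{Kohn}.

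Section 1 sets up the linearized problem, and Section 2 proves Theorem \ref{A}. Section 3 contains the transversality theorem. In Section 4 we invert the linearization for $s_n-1$ eigenfunctions, and in Section 5 we deduce Theorems \ref{B} and \ref{C}. Two algebraic lemmas are proved in the appendix.

\tableofcontents

\section{Preliminaries}

\subsection{The Laplace--Beltrami operator and its linearization}
We use $\Delta_g=\dive_g\nabla_g$. We need three standard facts.
\begin{itemize}
\item The eigenvalues depend continuously on $g$. Simple eigenvalues and their normalized eigenfunctions depend continuously on $g$, and smoothly in finite-dimensional families.
\item For each $i$, the metrics with $\lambda_i(g)$ simple form an open dense set \cite{Uhlenbeck,BU}.
\item A solution of $(\Delta_g+\lambda)u=0$ on a connected open set that vanishes to infinite order at a point is zero \cite{Aronszajn}.
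\end{itemize}

Indices are raised with $g$. We write $\xi\odot\eta=\frac12(\xi\otimes\eta+\eta\otimes\xi)$, and for a symmetric tensor $h$ we put
\[
\hat h=h-\tfrac12(\tr h)g .
\]
The map $h\mapsto\hat h$ is self-adjoint. It is bijective for $n\ge3$, and it is the projection onto traceless tensors for $n=2$.

For $q=(g,\lambda,U)$ let $\Lambda=\diag(\lambda_a)$ and $F(q)=\Delta_gU+\Lambda U$. Define the operator $L=L_q$ by
\begin{equation}\label{L}
(Lh)_a=-\dive(\hat h\nabla u_a)+\tfrac12\lambda_au_a\tr h .
\end{equation}
The variations of $\sqrt{\det g}\,g^{-1}$ and $\sqrt{\det g}$ in the direction $h$ are $-\sqrt{\det g}\,\hat h$ and $\frac12\sqrt{\det g}\,\tr h$. Therefore
\begin{equation}\label{DF}
D_gF(q)h=L_qh-\tfrac12(\tr h)F(q).
\end{equation}
The formal adjoint of $L$ is
\[
L^*\phi=\hat b+\tfrac12\omega g,\qquad b=\sum_ad\phi_a\odot du_a,\qquad\omega=\sum_a\lambda_a\phi_au_a .
\]
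Thus $L^*\phi=0$ if and only if, for some scalar $\mu$,
\begin{equation}\label{adjoint}
b=\mu g,\qquad\omega=(n-2)\mu .
\end{equation}

\subsection{The Nash--Moser theorem}
We use the word ``tame'' as in \cite{Hamilton}. Nonlinear differential operators on $M$ are smooth tame maps, and a family of invertible elliptic operators has a smooth tame family of inverses \cite[Part II, \S\S2.2 and 3.3]{Hamilton}.

\begin{theorem}[{\cite[Part III, Theorem 3.3.1]{Hamilton}}]\label{NM}
Let $A(f,g)$ be a smooth tame map from an open subset of a product of two tame spaces to a tame space, with $A(f_0,g_0)=0$. Suppose that near $(f_0,g_0)$ there are smooth tame maps $P(f,g)v$, linear in $v$, and $E(f,g)(v',v)$, bilinear in $(v',v)$, such that
\[
D_gA(f,g)\,P(f,g)v=v+E(f,g)\bigl(A(f,g),v\bigr).
\]
Then, given a neighborhood of $g_0$, the equation $A(f,g)=0$ has a solution $g$ in it for every $f$ close enough to $f_0$.
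\end{theorem}

\begin{definition}[Regular points]
A point of $\cE_k$ is \emph{regular} if, on a neighborhood of it in $\cG_+\times\R^k\times C^\infty(M)^k$, there are smooth tame families of linear maps $P_q$ and bilinear maps $E_q$ with
\[
L_qP_qv=v+E_q(F(q),v).
\]
\end{definition}

The regular points form an open subset of $\cE_k$. By \eqref{DF} and Theorem \ref{NM}, \emph{the map $\pi$ is open at every regular point}.

Regularity can be checked locally. Fix $q_0\in\cE_k$, a point $x_0\in M$ and coordinates near $x_0$. Let $\cA$ be the ring of germs of smooth functions of $x$, $\lambda$ and finitely many derivatives of $(g,U)$, taken at the jet of $q_0$ at $x_0$. We call this jet the \emph{base point}. An element of $\cA$ is a unit if it is nonzero at the base point. The total derivatives $\partial_i$ act on $\cA$, and $\cD=\cA[\partial_1,\dots,\partial_n]$ is the corresponding ring of differential operators.

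We say that $L$ is \emph{invertible at} $x_0$ if there is a matrix $P$ over $\cD$ such that the coefficients of $LP-\id$ lie in the ideal generated by the $\partial^\beta F_a$. If this holds at every point, then $q_0$ is regular. Indeed, one takes $v\mapsto\sum_jP_j(\chi_jv)$, where $P_j$ are finitely many local inverses and $\chi_j$ is a subordinate partition of unity.

\section{Submersivity for one eigenfunction}

\subsection{The polynomial model}
The next lemma is a version of the polynomial model of \cite[\S2.1]{ADLT}. Our variables are the components of the gradient instead of coordinates on $M$, and this allows the Hessian to be singular.

\begin{lemma}[Polynomial model]\label{model}
Let $H\ne0$ be a real symmetric $n\times n$ matrix and let $m\ge0$. Then
\[
A_Hh=\langle H,h\rangle+\sum_{i,j,l}H_{il}\,p_j\,\frac{\partial\hat h_{ij}}{\partial p_l}
\]
maps the symmetric matrices of homogeneous polynomials of degree $m$ in $p\in\R^n$ onto the homogeneous polynomials of degree $m$.
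\end{lemma}

\begin{proof}
We may assume $H=\diag(\mu_1,\dots,\mu_n)$. Use the inner product on polynomials for which $p_j$ and $\partial/\partial p_j$ are adjoint. If $\varphi\neq0$ is orthogonal to the image, then
\[
\varphi H+\widehat{Hp\odot\nabla\varphi}=0 .
\]
The diagonal entries show that every monomial $p^\alpha$ occurring in $\varphi$ satisfies
\[
\mu_i(\alpha_i+1)=c\quad\text{for all }i,\qquad c=\tfrac12\sum_j\mu_j\alpha_j .
\]
Since $H\ne0$, we get $c\ne0$, and then $\mu_i\ne0$ for all $i$. The identity $m+n=c\sum_i\mu_i^{-1}$ determines $c$, and hence $\alpha$. So $\varphi$ is a multiple of one monomial. The off-diagonal entries now give
\[
\mu_i\alpha_j\,p^{\alpha+e_i-e_j}+\mu_j\alpha_i\,p^{\alpha-e_i+e_j}=0\qquad(i\ne j).
\]
Thus $\alpha=0$, which contradicts $c\neq0$.
\end{proof}

\subsection{A differential right inverse}

\begin{proposition}[Local inverse]\label{one}
Let $(g_0,\lambda_0,u_0)\in\cE_1$. Then $L$ is invertible at every point $x_0$ where $u_0$, $du_0$ and $\nabla^2u_0$ do not all vanish.
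\end{proposition}

\begin{proof}
Let $e_1,\dots,e_n$ be the $g$-orthonormal frame obtained from the coordinate frame by the Gram--Schmidt process. Put $p_i=e_iu$, and let $J\subset\cA$ be the ideal generated by the $p_i$. The scalar operators of the form $LP$ form a right ideal $\cI\subset\cD$, so $I=\cI\cap\cA$ is an ideal of $\cA$. We show that $1\in I$. Below, $w$ denotes the function on which an operator acts.

\emph{Step 1: $uJ^2\subset I$.} If $n=2$, then $L(wg)=\lambda uw$, and $\lambda$ is a unit. If $n\ge3$, choose $l\notin\{i,j\}$ and put
\[
\eta=p_ie_l-p_le_i,\qquad\eta'=p_je_l-p_le_j,\qquad\hat h=w\,\eta\odot\eta'.
\]
Then $\hat h\nabla u=0$, and \eqref{L} gives
\[
Lh=-\frac{\lambda u}{n-2}\,(p_ip_j+\delta_{ij}p_l^2)\,w .
\]
The quadratic expressions in parentheses generate $J^2$.

\emph{Step 2: $J^5\subset I$.} Let $S$ be traceless, with constant components in the frame. The operator $w\mapsto-L(wS)$ has the form $X+c$, where $X=\sum S_{ij}p_je_i$ and $c\in\cA$. For $f\in I$ we have
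\[
Xf=(X+c)\circ f-f\circ(X+c)\in I .
\]
Moreover $X(\cA)\subset J$, so $X(J^2)\subset J^2$. Applying $X$ to $uJ^2$ therefore gives $S(p,p)J^2\subset I$. The traceless quadratic forms generate all cubic forms in $p$, which proves the claim.

If $du_0(x_0)\ne0$, then $J=\cA$ and we are done. Otherwise $H=\nabla^2u_0(x_0)$ is nonzero, either by hypothesis or because $\tr H=-\lambda_0u_0(x_0)\neq0$.

\emph{Step 3: if $J^{m+1}\subset I$, then $J^m\subset I$.} Let $h$ be a symmetric matrix of homogeneous polynomials of degree $m$, and regard $h(p)$ as a tensor by means of the frame. Expanding \eqref{L}, we find that $w\mapsto-L(w\,h(p))$ agrees modulo $J^{m+1}\cD$ with multiplication by
\[
(Ah)(p)=\sum_{i,j}(e_ip_j)\hat h_{ij}+\sum_{i,j,l}(e_ip_l)\,p_j\frac{\partial\hat h_{ij}}{\partial p_l}-\tfrac12\lambda u\tr h .
\]
Since $J^{m+1}\cD\subset\cI$, it follows that $(Ah)(p)\in I$. We view $A$ as a linear map between the two spaces of polynomials, with matrix entries in $\cA$. At the base point $e_ip_j=H_{ij}$ and $\lambda u=-\tr H$, so there $A=A_H$. By Lemma \ref{model}, some maximal minor of $A$ is a unit. Hence each monomial of degree $m$ in $p$ is an $\cA$-linear combination of elements $(Ah)(p)$, and so lies in $I$.

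Applying Step 3 five times gives $1\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Under (1), Proposition \ref{one} shows that $(g,\lambda,u)$ is regular, and (2) follows. Clearly (2) implies (3). Suppose now that the $2$-jet of $u$ vanishes at $x_0$. In coordinates centered at $x_0$, put $u'=u+\varepsilon\chi\cdot(1+|x|^2)$, where $\varepsilon>0$ and $\chi$ is a cutoff equal to $1$ near $x_0$. Then $u'$ is positive at $x_0$ and has a nondegenerate local minimum there. For every metric $g'$ and every $\lambda'\ge0$ we get $(\Delta_{g'}+\lambda')u'(x_0)>0$. Thus (3) fails.
\end{proof}

\section{Jets of eigenfunctions}

In this section $k$ is arbitrary.

\subsection{Variations in a differential field}
Let $K$ be a field of characteristic zero with commuting derivations $\partial_1,\dots,\partial_n$. A symmetric matrix $g$ over $K$ is \emph{transcendental} if the $\partial^\beta g_{ij}$, $i\le j$, are algebraically independent over $\mathbb Q$. For such $g$, the operators $\nabla$, $\Delta$, $L$ and $L^*$ are defined by their coordinate formulas.

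Let $\xi_1,\dots,\xi_n,\tau$ be indeterminates, treated as constants, and put
\[
\cW=K(\xi)((\tau^{-1})),\qquad\partial_i^\tau=\partial_i+\tau\xi_i .
\]
An element $w\in\cW$ stands for the formal wave $e^{\tau\xi\cdot x}w$. A superscript $\tau$ on an operator means that each $\partial_i$ is replaced by $\partial_i^\tau$. A nonzero scalar operator over $K$ then acts on $\cW$ as a power of $\tau$ times its principal symbol, plus lower powers. In particular it acts bijectively.

A \emph{variation} is a derivation $\delta:K\to\cW$ such that $\delta\partial_i=\partial_i^\tau\delta$ for all $i$. It kills constants, since $\partial_i^\tau$ is injective. Applying $\delta$ to a differential equation gives its linearization, with $\partial^\tau$ acting on the varied quantities.

\begin{lemma}[Existence of variations]\label{variation}
If $g$ is transcendental, every symmetric matrix over $\cW$ equals $\delta g$ for some variation $\delta$.
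\end{lemma}

\begin{proof}
See the appendix.
\end{proof}

\begin{proposition}[Petri condition]\label{petri}
Let $g$ be transcendental and let $\lambda_1,\dots,\lambda_k$ be distinct nonzero constants of $K$. Suppose that $u_a,\phi_a\in K$ satisfy
\[
u_a\ne0,\qquad(\Delta+\lambda_a)u_a=(\Delta+\lambda_a)\phi_a=0,\qquad L^*\phi=0 .
\]
Then $\phi=0$.
\end{proposition}

\begin{proof}
Take a variation with $\delta g=g$. Write $\xi^\sharp=\sum g^{ij}\xi_i\partial_j$, so that
\[
\Delta^\tau=\Delta+\tau(2\xi^\sharp+\gamma)+\tau^2|\xi|^2
\]
for some $\gamma\in K(\xi)$. If $(\Delta+\lambda_a)f=0$, the conformal variation of the Laplacian gives
\[
(\Delta^\tau+\lambda_a)\delta f=\Delta f-\tfrac{n-2}2\tau\xi^\sharp f .
\]
Define differential operators $\cT_j$ over $K(\xi)$ by
\begin{gather*}
|\xi|^2\cT_1=-\tfrac{n-2}2\xi^\sharp,\qquad|\xi|^2\cT_2=\Delta-(2\xi^\sharp+\gamma)\cT_1,\\
|\xi|^2\cT_{j+2}=-(2\xi^\sharp+\gamma)\cT_{j+1}-[\Delta,\cT_j]\qquad(j\ge1).
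\end{gather*}
The series $\cT=\sum_j\tau^{-j}\cT_j$ satisfies $\Delta^\tau\cT-\cT\Delta=\Delta-\frac{n-2}2\tau\xi^\sharp$. Since $\Delta^\tau+\lambda_a$ is injective, we obtain
\[
\delta u_a=\cT u_a,\qquad\delta\phi_a=\cT\phi_a ,
\]
with the same $\cT$ for all $a$. By induction $\cT_j$ has order at most $j$. For $j\ge2$ its symbol of order $j$, in a variable $\zeta$, is
\begin{equation}\label{symbol}
\left(\frac{-2\langle\xi,\zeta\rangle}{|\xi|^2}\right)^{j-2}\frac{|\xi|^2|\zeta|^2+(n-2)\langle\xi,\zeta\rangle^2}{|\xi|^4}.
\end{equation}

We claim that $\omega=0$. For $n=2$ this is part of \eqref{adjoint}. Let $n\ge3$. Since $\delta u_a$ and $\delta\phi_a$ are $O(\tau^{-1})$, so is $\delta\mu=\delta\omega/(n-2)$, and $\delta b=\xi\odot X+O(\tau^{-1})$ for some covector $X$. The variation of $b=\mu g$ then gives $\mu g=\xi\odot X$. The right side has rank at most two, so $\mu=0$ and $\omega=0$.

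For a scalar operator $P$ over $K(\xi)$ put
\[
\kappa(P)=\sum_a\lambda_a(\phi_aPu_a+u_aP\phi_a).
\]
From $\delta\omega=0$ we get $\kappa(\cT_j)=0$ for all $j$. Suppose $\phi\ne0$. As $\kappa(\Delta^j)=2\sum_a\lambda_a(-\lambda_a)^j\phi_au_a$, a Vandermonde determinant shows that $\kappa(\Delta^j)\ne0$ for some $j\ge1$.

Let $n\ge3$, and let $m$ be the least order of an operator not killed by $\kappa$. We have $m\ge2$, because $\kappa(1)=2\omega$ and $\kappa(\partial_i)=\partial_i\omega$. On operators of order $m$, the value of $\kappa$ depends only on the principal symbol. Hence $\Phi(\xi)=\kappa(\langle\xi,\zeta\rangle^m)$ is a nonzero homogeneous polynomial of degree $m$. With $\Delta_\xi=\sum g_{ij}\partial_{\xi_i}\partial_{\xi_j}$, formula \eqref{symbol} turns $\kappa(\cT_m)=0$ into
\[
|\xi|^2\Delta_\xi\Phi+(n-2)m(m-1)\Phi=0 .
\]
This is impossible. By the decomposition into spherical harmonics, the eigenvalues of $|\xi|^2\Delta_\xi$ on homogeneous polynomials are nonnegative integers.

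If $n=2$, the recursion gives $\cT_{j+2}=\cT'_j\Delta$, where $\cT'_j$ has order $j$ and its principal symbol is a nonzero multiple of $\langle\xi,\zeta\rangle^j$. The functional $P\mapsto\kappa(P\Delta)$ is nonzero. If $m$ is the least order on which it does not vanish, then $\kappa(\cT'_m\Delta)\ne0$. This contradicts $\kappa(\cT_{m+2})=0$.
\end{proof}

\subsection{Jet transversality}
For $N\ge1$, let $\cR_N$ be the complex variety of jets $(\lambda,j^{N-1}g,j^NU)$ at a point of $\R^n$ such that
\[
\lambda_a\neq0,\qquad\det g\ne0,\qquad\partial^\beta F=0\quad\text{for }|\beta|\le N-2 .
\]
Let $\cR_0$ be the space of the values $(\lambda,U)$, with $\lambda_a\neq0$. A nondegenerate constant-coefficient Laplacian is surjective on polynomials. Hence $\cR_{N+1}\to\cR_N$ is an affine bundle for $N\ge1$, each $\cR_N$ is smooth and irreducible, and its defining equations have independent differentials. In a chart, $q\in\cE_k$ has a jet $j_xq\in\cR_N$ at each point $x$. We fix once and for all a finite cover of $M$ by closed coordinate balls.

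\begin{theorem}[Jet transversality]\label{transversality}
Let $k\ge1$ and $N\ge2$, and let $Z_1,\dots,Z_r$ be proper algebraic subsets of $\cR_N$. There is a dense set of $q\in\cQ_k$ such that, in each coordinate ball and for each $i$, the set $\{x:j_xq\in Z_i\}$ has measure zero, and is empty if $Z_i$ has codimension greater than $n$.
\end{theorem}

\begin{proof}
Fix two points of $M$ and coordinates near them. By Baire's theorem, for a dense set of metrics the Taylor coefficients at each of these points are algebraically independent over $\mathbb Q$. Let $q\in\cQ_k$ have such a metric; these $q$ are dense. We claim that for every $x$ the differential at $q$ of the map $q'\mapsto j_xq'$ is onto the real tangent space of $\cR_N$.

A triple $(h,\dot\lambda,V)$ is tangent to $\cQ_k$ exactly when
\[
f:=Lh+\dot\Lambda U+(\Delta+\Lambda)V
\]
vanishes. By simplicity of the eigenvalues, every $h$ occurs in such a triple. Let
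\[
\ell(h,\dot\lambda,V)=\ell_0(h)+\sum_ac_a\dot\lambda_a+\sum_a\ell_a(v_a)
\]
be a linear form in $(j^{N-1}_xh,\dot\lambda,j^N_xV)$ that vanishes on all tangent triples. The $\ell_a$ are distributions supported at $x$. Rescaling $u_a$ shows that $\ell_a(u_a)=0$. So there are distributions $\phi_a$ with
\[
(\Delta+\lambda_a)\phi_a=\ell_a,\qquad\langle\phi_a,u_a\rangle=c_a .
\]
For all triples we then have $\ell-\langle\phi,f\rangle=\langle\ell_0-L^*\phi,h\rangle$. Testing on tangent triples gives $L^*\phi=\ell_0$, and hence $\ell=\langle\phi,f\rangle$.

On $M\setminus\{x\}$ the $\phi_a$ are smooth and satisfy $(\Delta+\lambda_a)\phi_a=0$ and $L^*\phi=0$. Take Taylor series at one of the two fixed points that differs from $x$, and let $K$ be the fraction field of the ring of real formal power series. There $g$ is transcendental, and $u_a\ne0$ by unique continuation. By Proposition \ref{petri}, the Taylor series of $\phi$ vanishes. Since $M\setminus\{x\}$ is connected, $\phi$ is supported at $x$. Its order is at most $N-2$, because $\ell_a$ has order at most $N$. So $\ell=\langle\phi,f\rangle$ vanishes on the tangent space of $\cR_N$, which proves the claim.

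By compactness, there is a finite-dimensional family $q_t\in\cQ_k$ through $q$ such that $(t,x)\mapsto j_xq_t$ is a submersion near each coordinate ball, for $t$ small. The real points of $Z_i$ form a finite union of submanifolds whose codimension is at least that of $Z_i$. By the parametric transversality theorem, $x\mapsto j_xq_t$ is transverse to all of them for almost every $t$.
\end{proof}

\section{Submersivity for several eigenfunctions}

This section proves the following result.

\begin{theorem}\label{several}
For $k=s_n-1$, the regular points are dense in $\cQ_k$.
\end{theorem}

We assume $k=s_n-1$ throughout, and $n\ge3$ until the last subsection. Let $R$ be the union of the coordinate rings of the $\cR_N$. It is an integral domain, and the total derivatives act on it. For $f\in R$ we write $df=(\partial_1f,\dots,\partial_nf)$. The \emph{multipliers} of $L$ form the ideal
\[
I=\{\rho\in R:\ LP=\rho\id\text{ for some differential operator $P$ with coefficients in }R\}.
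\]
If some $\rho\in I$ is nonzero at $j_xq$, then $L$ is invertible at $x$: lift $P$ and $\rho$ to functions of unconstrained jets, and take the real part of $P\circ\rho^{-1}$. We will show that $I$ has very few zeros.

\subsection{Characteristic covectors}
Taking $S=\hat h$ as the unknown, \eqref{L} becomes
\begin{equation}\label{LS}
-Lh=dU(\dive S)+\langle S,B\rangle,\qquad B_a=\nabla^2u_a+\frac{\lambda_au_a}{n-2}\,g .
\end{equation}
On $\cR_2$ we have $\tr B_a=2\lambda_au_a/(n-2)$. Consequently $(\lambda,g,\partial g,dU,B)$ are coordinates on $\cR_2$, in which $dU$ and $B$ are unconstrained.

We write $\psi\cdot dU=\sum_a\psi_adu_a$, and similarly for other tuples. A covector $\xi\ne0$ is \emph{characteristic} for a point of $\cR_2$ if there are $\psi\neq0$ and a covector $Y$ with
\[
\psi\cdot dU=0,\qquad\psi\cdot B=\xi\odot Y .
\]
The second condition says that $\psi\cdot B$ restricts to zero on $\ker\xi$. Dually, $\xi\neq0$ is \emph{noncharacteristic} if and only if the map
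\begin{equation}\label{nonchar}
(Y,S)\longmapsto dU(Y)+\langle S,B\rangle,\qquad S\xi=0,
\end{equation}
is surjective.

\begin{lemma}[Size of the characteristic set]\label{count}
\leavevmode
\begin{enumerate}
\item On a nonempty Zariski open subset of $\cR_2$, the characteristic covectors have codimension at least two in $\C^n$.
\item The points of $\cR_2$ for which every $\xi\ne0$ is characteristic have codimension greater than $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
See the appendix.
\end{proof}

\subsection{Right inverse at the generic jet}

\begin{proposition}[A first multiplier]\label{generic}
The ideal $I$ is nonzero.
\end{proposition}

\begin{proof}
Let $K_0$ be the fraction field of $R$. It suffices to find a left inverse of $L^*$ over $\cD_0=K_0[\partial]$. Its adjoint is then a right inverse of $L$, and composing on the right with a high power of a common denominator gives a multiplier.

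If there is no left inverse, the module $\cD_0^{1\times k}/\cD_0^{1\times s_n}L^*$ is nonzero. Let $K$ be the fraction field of its symmetric algebra over $K_0$. This is a differential field containing a solution $\phi\ne0$ of $L^*\phi=0$, and $g$ is transcendental in it. We will prove that $(\Delta+\Lambda)\phi=0$, which contradicts Proposition \ref{petri}. Note that Lemma \ref{count}(1) applies to the jet defined by $K_0$, and that $dU$ has rank $n$ there. In particular the indeterminate covector $\xi$ is noncharacteristic.

\emph{Step 1: the leading terms of a variation.} For a variation $\delta$ put
\[
X=\delta\phi\cdot dU+\delta U\cdot d\phi,\qquad C_a=\nabla^2\phi_a+\frac{\lambda_a\phi_a}{n-2}\,g .
\]
We vary \eqref{adjoint} and apply the product rule, as in Nash's treatment of isometric embeddings \cite{Nash}. The result is
\begin{equation}\label{second}
\operatorname{Sym}\nabla^\tau X=\delta\phi\cdot B+\delta U\cdot C+\mu\,\delta g .
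\end{equation}
Suppose that $\delta U=v+O(\tau^{-1})$ and $\mu\,\delta g=H+O(\tau^{-1})$, with $v$ and $H$ over $K(\xi)$. Let $m\ge0$ be minimal such that $\delta\phi=O(\tau^m)$, and let $\psi$ be the coefficient of $\tau^m$ in $\delta\phi$. The leading part of the left side of \eqref{second} is $\tau\xi\odot X$, so $X=O(\tau^{m-1})$. If $m>0$, the coefficients of $\tau^m$ in $X$ and in \eqref{second} show that $\xi$ is characteristic. Hence $m=0$, and for some $Y$ over $K(\xi)$,
\begin{equation}\label{leading}
\psi\cdot dU+v\cdot d\phi=0,\qquad\psi\cdot B+v\cdot C+H=\xi\odot Y .
\end{equation}

\emph{Step 2: $\mu=0$.} By Lemma \ref{variation}, we may take for $\delta g$ any symmetric matrix over $K(\xi)$. From
\begin{equation}\label{deltaU}
(\Delta^\tau+\Lambda)\delta U=-L^\tau\delta g
\end{equation}
we get $\delta U=O(\tau^{-1})$, that is, $v=0$. By \eqref{leading}, $\mu\,\delta g$ lies in the space
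\[
\{\xi\odot Y-\psi\cdot B:\ \psi\cdot dU=0\},
\]
whose dimension is at most $n+(k-n)<s_n$. Therefore $\mu=0$ and $\omega=0$.

\emph{Step 3: $\phi$ solves the eigenvalue equations.} Now take $\widehat{\delta g}=\tau^2S+\tau S'$, with $S,S'$ over $K(\xi)$ and $S\xi=0$. By \eqref{LS} and \eqref{deltaU},
\[
|\xi|^2\delta U=dU(\dive S+S'\xi)+\langle S,B\rangle+O(\tau^{-1}).
\]
Since \eqref{nonchar} is surjective, every $v\in K(\xi)^k$ occurs. Fix $a$, and let $v$ be minus the $a$-th basis vector. From \eqref{leading} with $H=0$, and from $\delta\omega=0$, we obtain $\psi$ and $Y$ over $K(\xi)$ with
\[
\psi\cdot dU=d\phi_a,\qquad\psi\cdot B-\xi\odot Y=C_a,\qquad\psi\cdot\Lambda U=\lambda_a\phi_a .
\]
The first two equations form a linear system for $(\psi,Y)$. Its matrix is polynomial in $\xi$, and it is injective at every noncharacteristic covector over the algebraic closure of $K$. By Cramer's rule, the rational functions $\psi$ and $Y$ are regular outside a set of codimension two. They are therefore polynomials, and we may set $\xi=0$. The second and third equations then give $\nabla^2\phi_a=\psi(0)\cdot\nabla^2U$. Taking the trace,
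\[
\Delta\phi_a=-\psi(0)\cdot\Lambda U=-\lambda_a\phi_a .\qedhere
\]
\end{proof}

\subsection{Right inverse along the exceptional set}
An irreducible subvariety $Z\subset\cR_N$ defines a prime ideal $\fp\subset R$. We call $Z$ \emph{essential} if its codimension is between $1$ and $n$ and its projection to the space of $\lambda$ has Zariski dense image.

\begin{lemma}[A noncharacteristic equation]\label{equation}
If $Z\subset\cR_N$ is essential and $N\ge2$, there is a regular function $f$ on $\cR_N$, vanishing on $Z$, such that $df$ is noncharacteristic modulo $\fp$.
\end{lemma}

\begin{proof}
The preimages of $Z$ in higher jet spaces are irreducible, and being noncharacteristic is a Zariski open condition. So it suffices to find $f$ and one jet over $Z$ at which $df$ is noncharacteristic. Let $\nu$ be minimal such that $Z$ is the preimage of a subvariety $Z_\nu\subset\cR_\nu$. At a general point of $Z_\nu$, some $f$ vanishing on $Z_\nu$ has nonzero differential along the fibre of $\cR_\nu\to\cR_{\nu-1}$. Here $\cR_{-1}$ denotes the space of $\lambda$.

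\emph{Case $\nu\ge2$.} By Lemma \ref{count}(2), the general point of $Z_\nu$ has a noncharacteristic covector. We show that the affine map $df$, from the fibre of $\cR_{\nu+1}\to\cR_\nu$ to $\C^n$, is surjective.

Identify linear forms on derivatives of a given order with homogeneous polynomials in $\zeta$. The differential of $f$ in the highest derivatives of $(g,U)$ is then a tuple $\sigma=(\sigma_0,\sigma_1,\dots,\sigma_k)$. Here $\sigma_0$ is matrix valued of degree $\nu-1$, and the other entries have degree $\nu$. Such a tuple vanishes along the fibre exactly when it has the form $\sum_ar_a(\zeta)\Xi_a(\zeta)$, where
\[
\Xi_a=\bigl(-\widehat{\zeta\odot du_a},\,0,\dots,|\zeta|^2,\dots,0\bigr)
\]
is the symbol of $F_a$. The tuple attached to $\partial_if$ is $\zeta_i\sigma$. If $df$ were not surjective, we would have $l(\zeta)\sigma=\sum_ar_a\Xi_a$ for a linear form $l\neq0$. Since $|\zeta|^2$ is irreducible for $n\ge3$, the form $l$ would divide every $r_a$. Then $\sigma$ would vanish along the fibre, contrary to the choice of $f$.

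\emph{Case $\nu\le1$.} Fix a general point of the image of $Z$ in $\cR_1$. The fibre of $\cR_2$ over it has coordinates $\partial g$ and $B$, where only the traces of the $B_a$ are prescribed. The condition $\operatorname{rank}dU\le n-2$ has codimension $2(k-n+2)>n$. So the space $\Psi=\{\psi:\psi\cdot dU=0\}$ has dimension at most $s_n-n$, which is the dimension of the space of quadratic forms on a hyperplane.

Given $\xi\neq0$, let $B'_a$ be the restriction of $B_a$ to $\ker\xi$. Adding to $B_a$ a tensor $\xi\odot Y$ changes its trace freely, so the trace conditions do not constrain $B'=(B'_a)$. The covector $\xi$ is characteristic if and only if $\psi\mapsto\psi\cdot B'$ is not injective on $\Psi$. These tuples $B'$ form a determinantal variety, which either has codimension at least two or is an irreducible hypersurface of degree $s_n-n\ge3$. In particular it contains no affine hyperplane.

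We have $df=\xi_0+\sum_aB_av_a$, where $v_a=\partial f/\partial(du_a)$ and $\xi_0$ does not depend on $B$. Suppose first that all $v_a$ vanish. If $\nu=1$, then $\partial f/\partial g\neq0$, and $df\ne0$ for a suitable $\partial g$. If $\nu=0$, then $\partial f/\partial U\ne0$ and $dU$ is general, so again $df\neq0$. We can now choose $B$ so that $\xi=df$ is noncharacteristic.

Suppose instead that, say, $v_1\ne0$. Fix $\partial g$ and a covector $\xi$ with $\xi(v_1)\ne0$. For $a\ge2$, choose $B_a$ with the right trace as an affine function of $B'_a$. The tensor $B_1$ is determined by $B'_1$ and $B_1v_1$, which are independent, and we choose $B_1v_1$ so that $df=\xi$. What remains is the trace condition for $B_1$, an affine equation for $B'$. This equation depends nontrivially on $B_1'$, because $n\geq3$ gives a covector $\eta$ with $\eta(v_1)=0$ and $\tr(\eta\otimes\eta)\ne0$. So $B'$ ranges over an affine hyperplane, and for some choice $\xi$ is noncharacteristic.
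\end{proof}

\begin{lemma}[Removing a component]\label{remove}
Let $\rho_1,\dots,\rho_r\in I$ be functions on $\cR_N$, with $N\geq2$, and let $Z$ be an essential component of their common zero set. Then $I\not\subset\fp$.
\end{lemma}

\begin{proof}
We work over the local ring $R_\fp$, to which the derivations extend. Let $f$ be as in Lemma \ref{equation}, and put $\xi=df$. By the Nullstellensatz, a power of $f$ lies in the ideal of $R_\fp$ generated by the $\rho_i$. So for some $m\ge1$ the operator $f^m\id$ has the form $LP$ over $R_\fp$. We show that the same holds for $f^{m-1}\id$.

The map $S\mapsto S\xi$ is split surjective over $R_\fp$, and \eqref{nonchar} is surjective over $R_\fp$ by Nakayama's lemma. Choose $(Y,S)$, with $S\xi=0$, that \eqref{nonchar} sends to the $a$-th basis vector $\mathbf e_a$. Choose a differential operator $w\mapsto S'(w)$, with values in symmetric tensors, such that
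\[
m\,S'(w)\xi=wY-\dive(wS).
\]
For $\hat h=f^{m-1}wS+f^mS'(w)$, formula \eqref{LS} gives
\[
-Lh=f^{m-1}w\,\mathbf e_a+f^mE(w)
\]
for a differential operator $E$. The last term equals $LPE(w)$, which proves the assertion.

After $m$ steps we have a right inverse of $L$ over $R_\fp$. Clearing denominators gives a multiplier outside $\fp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{several} for $n\ge3$]
Start with the multiplier of Proposition \ref{generic}. For each essential component of its zero set, add a multiplier given by Lemma \ref{remove}, increasing $N$ if necessary. Then repeat with the new common zero set. Each round raises the least codimension of an essential component, so after at most $n$ rounds none is left.

Every remaining component has codimension greater than $n$, or lies in a hypersurface defined by a polynomial in $\lambda$. We apply Theorem \ref{transversality} to the former components and to these hypersurfaces. As $\lambda$ does not depend on $x$, for a dense set of $q$ the jet $j_xq$ avoids all of them at every point. For such $q$ the operator $L$ is invertible at every point, so $q$ is regular.
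\end{proof}

\subsection{Right inverse in dimension two}
Now $n=k=2$, and $L(wg)=w\Lambda U$. Call a point \emph{degenerate} if the $2\times3$ matrix $(dU\,|\,\Lambda U)$ has rank at most one there. Put
\[
\theta=\lambda_2u_2\,du_1-\lambda_1u_1\,du_2,\qquad\Theta=\nabla\theta .
\]
At a degenerate point $\theta=0$, the tensor $\Theta$ is symmetric, and $\tr\Theta=(\lambda_2-\lambda_1)\langle du_1,du_2\rangle$. Consider the conditions
\begin{equation}\label{conditions}
\begin{gathered}
U\ne0,\qquad\det\Theta\ne0,\qquad\tr\Theta\ne0,\\
\text{the traceless parts of $\Theta$ and $du_1\odot du_2$ are linearly independent.}
\end{gathered}
\end{equation}

\begin{lemma}[Inverse at degenerate points]\label{degenerate}
Let $q_0\in\cQ_2$, and let $x_0$ be a degenerate point at which \eqref{conditions} holds. Then $LP=\id$ for some matrix $P$ over $\cD$.
\end{lemma}

\begin{proof}
Since $U\ne0$, conformal variations produce any multiple of $\Lambda U$. So it suffices to find a right inverse of the scalar operator $L'h=\lambda_1u_1(Lh)_2-\lambda_2u_2(Lh)_1$. Choose an orthonormal frame $e_1,e_2$ in which $\Theta=\diag(\alpha,\beta)$ at the base point. Put $p_j=\theta(e_j)$ and
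\[
X(A,c)=\sum_{i,j}A_{ij}p_je_i+c,\qquad A_{ij},c\in\cA .
\]
For $S$ traceless and constant in the frame, the operator $w\mapsto L'(wS)$ equals $X(S,c_S)$, where
\[
c_S=\dive(S\theta)-(\lambda_2-\lambda_1)S(du_1,du_2).
\]
The $p_j$ vanish at the base point. It follows that $[X(A',c'),X(A,c)]=X(A'',c'')$, where at the base point $\Theta A''=[\Theta A,\Theta A']$ and $c''=0$.

Let $X_1$ and $X_2$ be the operators attached to $S_1=\diag(1,-1)$ and $S_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and put
\[
X_3=[X_1,X_2],\qquad X_4=[X_1,X_3],\qquad X_5=[X_2,X_3].
\]
All five operators $X_j=X(A_j,c_j)$ lie in the right ideal of operators of the form $L'P$. Since $\alpha\beta(\alpha+\beta)\ne0$, at the base point $\Theta A_3$, $\Theta A_4$ and $\Theta A_5$ are nonzero multiples of
\[
\begin{pmatrix}0&\alpha\\-\beta&0\end{pmatrix},\qquad\begin{pmatrix}0&\alpha\\\beta&0\end{pmatrix},\qquad\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
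\]
These span the traceless matrices. At the base point we also have
\[
\bigl(\tr(\Theta S),\,c_S\bigr)=\bigl(\langle S,\Theta\rangle,\ \langle S,\Theta\rangle-(\lambda_2-\lambda_1)\langle S,du_1\odot du_2\rangle\bigr),
\]
which by \eqref{conditions} is a bijective function of the traceless matrix $S$. So the five pairs $(A_j,c_j)$ form a basis of $\cA^5$.

Choose $f_j\in\cA$ with $\sum_jf_j(A_j,c_j)=(0,1)$. Then $\sum_jX_j\circ f_j$ is multiplication by a function equal to $1$ at the base point, that is, by a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{several} for $n=2$]
The degenerate jets form an irreducible subvariety of $\cR_2$ of codimension two. Where $U\ne0$, the traceless part of $\Theta$ can be prescribed by choosing the Hessians. So \eqref{conditions} holds on a nonempty Zariski open part of this subvariety, and the degenerate jets violating it have codimension at least three. By Theorem \ref{transversality}, it suffices to consider $q_0$ such that \eqref{conditions} holds at every degenerate point and $dU$ is invertible on a dense set.

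There are finitely many degenerate points, since they are nondegenerate zeros of $\theta$ and form a closed set. Let $\chi$ be a cutoff equal to $1$ near them, supported where the inverses $P_q$ of Lemma \ref{degenerate} are defined. For $q$ near $q_0$ and vector fields $Y,Y_1,Y_2$, put $\mathbf v=(\dive Y_1,\dive Y_2)$ and
\[
\tilde L_q(h,Y,Y_1,Y_2)=L_q\bigl(h+(\dive Y)g+P_q(\chi\mathbf v)\bigr)=L_qh+(\dive Y)\Lambda U+\chi\mathbf v .
\]
This is a first-order operator whose principal symbol is surjective at every real $\xi\ne0$. Hence $\tilde L_q\tilde L_q^*$ is elliptic and self-adjoint, and its kernel is contained in $\ker L_q^*$.

At $q_0$, the formula for $L^*$ gives
\[
2\dive L^*\phi=\sum_a(\Delta\phi_a+\lambda_a\phi_a)\,du_a .
\]
So $L^*\phi=0$ implies $(\Delta+\lambda_a)\phi_a=0$ on a dense set, hence everywhere. By simplicity, $\phi_a=c_au_a$ for constants $c_a$. Now \eqref{adjoint} gives $\sum_ac_a\lambda_au_a^2=0$. Since $u_1,u_2$ are coordinates near some point, $\phi=0$.

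Thus $\tilde L_q\tilde L_q^*$ is invertible for $q$ near $q_0$, and $\tilde L_q^*(\tilde L_q\tilde L_q^*)^{-1}$ is a smooth tame right inverse of $\tilde L_q$. By the definition of $\tilde L_q$, it yields a smooth tame right inverse of $L_q$.
\end{proof}

\section{Generic properties of tuples of eigenfunctions}

\begin{proof}[Proof of Theorem \ref{B}]
For $k=s_n-1$, the regular points of $\cQ_k$ are open, they are dense by Theorem \ref{several}, and $\pi$ is open at each of them.

For smaller $k$, consider the map $\cQ_{s_n-1}\to\cQ_k$ that forgets the last eigenpairs. By the facts recalled in Section 1, it is continuous and open and has dense image. So the image of the set of regular points is open and dense in $\cQ_k$. The map $\pi$ is open at each point of this image: to realize a deformation of the first $k$ eigenpairs, keep the others fixed.

Let $k>s_n$. We have
\[
\dim\cR_N=k+s_n\binom{N+n-1}n+k\binom{N+n}n-k\binom{N+n-2}n .
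\]
For large $N$ this is less than $k\binom{N+n}n$, the dimension of the space of $N$-jets of $U$. Hence there is a nonzero polynomial that vanishes on the $N$-jet, at a fixed point of $M$, of every $U$ occurring in $\cE_k$. The maps $U$ satisfying this polynomial equation form a closed set with empty interior.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $k<s_n$. If $D$ is open, the conclusion follows from the continuity of simple eigenpairs. Let $D$ be dense, and let $\mathcal O\subset\cG_+$ be open and nonempty. The points of $\cQ_k$ with $g\in\mathcal O$ and $\lambda_a=\lambda_{i_a}(g)$ for all $a$ form a nonempty open set. By Theorem \ref{B}, its image under $\pi$ has nonempty interior. Projectivization is an open map, so some metric of $\mathcal O$ has its eigenvalues and eigenspaces in $D$. The residual case follows from these two cases by taking a countable intersection.

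If $k>s_n$, the set of all $U$ occurring in $\cE_k$ is nowhere dense and invariant under rescaling each component by a nonzero constant. The complement of its closure therefore defines the required open dense set $D$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{variation}}
Let $\cD_K=K[\partial_1,\dots,\partial_n]$. The space $\Omega$ of K\"ahler differentials of $K$ over $\mathbb Q$ is a left $\cD_K$-module, with $\partial_i(a\,\mathrm db)=(\partial_ia)\,\mathrm db+a\,\mathrm d(\partial_ib)$; see \cite{Johnson}. Variations are the same as $\cD_K$-linear maps $\Omega\to\cW$, where $\partial_i$ acts on $\cW$ by $\partial_i^\tau$.

In characteristic zero, algebraically independent elements have linearly independent differentials. So the $\mathrm dg_{ij}$, $i\le j$, generate a free $\cD_K$-submodule of $\Omega$, on which we can prescribe a linear map at will. The ring $\cD_K$ is a Noetherian domain, so it has a skew field of fractions. Its nonzero elements act bijectively on $\cW$, which is thus a vector space over that skew field, and hence an injective $\cD_K$-module. Therefore the prescribed map extends to $\Omega$.\qed

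\subsection{Proof of Lemma \ref{count}}
Fix $(\lambda,g,\partial g)$. Then $\psi\mapsto(\psi\cdot dU,\psi\cdot B)$ is an arbitrary linear map from $\C^k$ to $\mathcal V=\C^n\oplus S^2\C^n$, and $\dim\mathcal V=s_n+n$.

A fixed $\xi\neq0$ is characteristic exactly when the induced map to $\mathcal V/(0\oplus\xi\odot\C^n)$ is not injective. This quotient has dimension $s_n$, so the condition has codimension $s_n-k+1=2$. Part (1) follows by considering the dimension of the general fibre of the incidence variety over $\cR_2$.

For (2), the noninjective maps $\C^k\to\mathcal V$ have codimension $n+2$. For the injective ones we count the images $\Pi$ in the Grassmannian $G$ of $k$-planes in $\mathcal V$. Let $\Sigma\subset\mathbb P\mathcal V$ be the variety of the points $[0:\xi\odot Y]$, which has dimension $2n-2$. Consider the pairs formed by a plane $\Pi$ and an $n$-tuple of linearly independent points of $\Sigma\cap\mathbb P\Pi$. Containing $n$ given independent points has codimension $n(\dim\mathcal V-k)=n(n+1)$ in $G$. So these pairs form a variety of dimension
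\[
\dim G+n(2n-2)-n(n+1)=\dim G+n(n-3).
\]
Suppose that every $\xi\ne0$ is characteristic for $\Pi$. A nonzero quadratic form has at most two linear factors, so $\Sigma\cap\mathbb P\Pi$ has a component of dimension at least $n-1$. A general $n$-tuple of points of this component is independent. Hence $\Pi$ occurs in a family of pairs of dimension at least $n(n-1)$. Such planes therefore have codimension at least $n(n-1)-n(n-3)=2n$.\qed

\end{document}
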